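# A short proof of Wink's theorem on Ricci solitons from Hopf fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the existence and asymptotics of Wink's steady and expanding Ricci solitons on the vector bundles associated with the Hopf fibrations. Completeness follows because the difference of the two squared warping functions is increasing. The asymptotics follow from a comparison principle for a scalar linear first order equation.

## 1. Introduction

A gradient Ricci soliton is a Riemannian manifold $(M,g)$ with a function $f$ such that
$$\operatorname{Ric}+\lambda g=\operatorname{Hess}f .$$
It is steady if $\lambda=0$ and expanding if $\lambda>0$. Let $W_m$ be the rank three vector bundle over $\mathbb HP^m$ associated with the groups $U(1)\times Sp(m)\subset Sp(1)\times Sp(m)\subset Sp(m+1)$.

**Theorem A** (Wink [W1]). *On $CaP^2\setminus\{pt\}$, on $\mathbb HP^{m+1}\setminus\{pt\}$ for $m\ge1$, and on $W_m$ for $m\ge3$, there exist a 1-parameter family of non-homothetic complete steady Ricci solitons and a 2-parameter family of non-homothetic complete expanding Ricci solitons. The steady solitons are asymptotically paraboloid and non-collapsed. The expanding solitons are asymptotically conical.*

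**Previous proofs.** These solitons were detected numerically by Buzano, Dancer, Gallaugher and Wang [BDGW1, BDGW2]. I know of three constructions.

* Wink [W1] passes to a rescaled phase space and traps the trajectories with a Lyapunov function of Böhm [Bö]. His asymptotic analysis uses general theorems on complete solitons [BDW, BDGW2], which rest on scalar curvature and volume growth estimates. The steady case also uses a second monotone functional, an $\omega$-limit set argument and a lemma of Appleton [A].
* Wink [W2] gives a second construction, from a growth estimate for the potential. It includes $W_1$ and $W_2$, but requires $f''(0)$ to be sufficiently large.
* Chi [C] constructs a compact invariant region in a rescaled phase space. He recovers the quaternionic and Cayley cases, and also finds larger families that are not considered here.

**What is new.** The proof below stays in the arclength variable and has two main steps. Write $g=dt^2+a^2g_S+b^2g_Q$.

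1. For a suitable normalization of $g_Q$, the function $b^2-a^2$ is increasing. This is proved by looking at a first zero of its derivative, and it gives completeness for all $\lambda\geq 0$ at once.
2. A linear comparison gives all the asymptotics. In the steady case it shows that $\limsup a^2/b^2\le s_*\le\liminf a^2/b^2$ for an explicit number $s_*$. Thus the limit is shown to exist and is identified in the same step.

No phase space, unstable manifold, Böhm functional, limit set or general theorem about complete solitons is needed. Apart from textbook facts, we quote only the standard curvature formulas in §2. Local existence, non-collapsing and non-homothety are all proved.

The proof covers every $f''(0)>0$, as does [W1]. It does so for $W_2$ as well, and after a short supplement for $W_1$. As far as I know, the full parameter range is new for these two bundles.

The differential equations are those of Dancer and Wang [DW], and local existence is originally due to Buzano [Bu]. First-zero arguments in the arclength variable appear in [A, BDW]. The principle that a positive shape operator gives completeness appears in [W2].

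## 2. Setting and statement

In each case $M$ is a homogeneous Euclidean vector bundle of rank $p+1$, with its canonical connection, over a symmetric space $Q$ of dimension $q$. Let $P$ be its unit sphere bundle, $n=p+q$, and $t$ the fibrewise norm. We seek $f=f(t)$ and
$$g=dt^2+a(t)^2g_S+b(t)^2g_Q, \tag{1}$$
where $g_S$ is the unit round metric on the fibres of $P\to Q$ and $\operatorname{Ric}(g_Q)=\rho g_Q$.

Put $s=a^2/b^2$. The metric $a^2g_S+b^2g_Q$ on $P$ has totally geodesic fibres. By O'Neill's formulas [Be, 9.70], its vertical and horizontal Ricci eigenvalues are
$$r_1=\frac{\alpha(s)}{a^2},\qquad r_2=\frac{\beta(s)}{b^2},\qquad\text{where}\quad \alpha(s)=p-1+q\kappa s^2,\quad \beta(s)=\rho-2p\kappa s,$$
for a constant $\kappa>0$.

If $g_Q$ has maximal sectional curvature $4$, then $(\rho,\kappa)$ equals $(4m+8,1)$, $(28,1)$ and $(4m+8,4)$ in the three rows below. See [Bö, Table 1], where $\|A\|^2=p\kappa$. Multiplying $g_Q$ by $k$ changes $(\rho,\kappa)$ to $(\rho/k,\kappa/k^2)$. We use the following normalizations.

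| $M$ | $P\to Q$ | $p$ | $q$ | $k$ | $\rho$ | $\kappa$ | $\beta(1)-\alpha(1)$ |
|---|---|---|---|---|---|---|---|
| $\mathbb HP^{m+1}\setminus\{pt\}$ | $S^{4m+3}\to\mathbb HP^m$ | $3$ | $4m$ | $2$ | $2m+4$ | $1/4$ | $m+1/2$ |
| $CaP^2\setminus\{pt\}$ | $S^{15}\to S^8$ | $7$ | $8$ | $2$ | $14$ | $1/4$ | $5/2$ |
| $W_m$, $m\ge2$ | $\mathbb CP^{2m+1}\to\mathbb HP^m$ | $2$ | $4m$ | $5$ | $(4m+8)/5$ | $4/25$ | $(4m-1)/25$ |

The analysis uses only that
$$p\ge2,\qquad 0<\kappa\le1,\qquad \rho>p+1,\qquad \beta(1)>\alpha(1). \tag{2}$$
Since $\alpha$ increases and $\beta$ decreases, we have $1\le\alpha\le\beta\le\rho$ on $[0,1]$.

Set
$$x=a'/a,\qquad y=b'/b,\qquad v=f',\qquad h=px+qy+v,\qquad |L|^2=px^2+qy^2 .$$
By the standard formulas for cohomogeneity one metrics [DW], the soliton equation is equivalent to
$$x'+hx=r_1+\lambda,\qquad y'+hy=r_2+\lambda, \tag{3}$$
$$h'=\lambda-|L|^2. \tag{4}$$
The mixed radial components vanish because the isotropy representation of $P$ has no nonzero fixed vector.

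The following statement contains Theorem A. All limits are as $t\to\infty$.

**Theorem 1.** *Let $M$ be a bundle in the table. For every $c>0$ and $\lambda\ge0$ there is a smooth complete gradient Ricci soliton of the form (1) on $M$, with $b(0)=1$ and $\Delta f=c$ along $Q$. It depends continuously on $(c,\lambda)$, and the following hold.*

*(a) If $\lambda=0$, then $f'\to\sqrt c$, $aa'\to\alpha_*/\sqrt c$ and $bb'\to\beta_*/\sqrt c$, where $g_*=\alpha_*g_S+\beta_*g_Q$ is a metric with $\operatorname{Ric}(g_*)=g_*$. Thus $g$ is asymptotic to the paraboloid $dt^2+(2t/\sqrt c)\,g_*$. Moreover, $g$ is non-collapsed at all scales.*

*(b) If $\lambda>0$, then $f'/t\to\lambda$, and $a'$, $b'$ have finite positive limits $a_\infty$, $b_\infty$. Thus $g$ is asymptotic to the cone $dt^2+t^2(a_\infty^2g_S+b_\infty^2g_Q)$.*

*(c) None of these metrics is Einstein, and different pairs $(c,\lambda)$ give non-homothetic metrics.*

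## 3. The local solution

We solve (3) together with
$$v'+hv=c+2\lambda f \tag{5}$$
and then deduce (4).

Substitute $a=te^{t\gamma}$ and $x=1/t+\xi$, and abbreviate $\eta=p\xi+qy+v$. The system becomes
$$\begin{aligned}
\gamma'&=\frac{\xi-\gamma}{t},\\
\xi'&=-\frac{2(p-1)\gamma+p\xi+\eta}{t}-\eta\xi+(p-1)\frac{e^{-2t\gamma}-1+2t\gamma}{t^2}+q\kappa\frac{a^2}{b^4}+\lambda,\\
y'&=-\frac{py}{t}-\eta y+r_2+\lambda,\\
v'&=-\frac{pv}{t}-\eta v+c+2\lambda f,\qquad (\log b)'=y,\qquad f'=v .
\end{aligned}$$
For $Z=(\gamma,\xi,y,v,\log b,f)$ this reads $Z'=AZ/t+\Psi(t,Z)$. Here $\Psi$ is entire, and $A$ is a constant matrix with eigenvalues $-2,\,1-2p,\,-p,\,-p,\,0,\,0$.

Hence $\int_0^1\|\tau^{-A}\|\,d\tau<\infty$. For small $\delta$, the map
$$Z\longmapsto t\int_0^1\tau^{-A}\,\Psi(\tau t,Z(\tau t))\,d\tau$$
is therefore a contraction of the closed unit ball of bounded holomorphic maps $\{|t|<\delta\}\to\mathbb C^6$. Its fixed point solves the system, vanishes at $0$, and depends continuously on $(c,\lambda)$.

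The map preserves the condition that $Z$ is real for real $t$, with its first four components odd and its last two even. So $a/t$, $b$ and $f$ are real analytic functions of $t^2$, with values $1,1,0$ at $t=0$. The equations give
$$b''(0)=\frac{\rho+\lambda}{p+1},\qquad f''(0)=\frac{c}{p+1}. \tag{6}$$
The function $t^2$ and the fibre metric $dt^2+t^2g_S$ are smooth on $M$. Hence $f$ and
$$g=\frac{a^2}{t^2}\,(dt^2+t^2g_S)+\frac{1-a^2/t^2}{t^2}\,(t\,dt)^2+b^2g_Q$$
are smooth across $Q$, and $\Delta f=c$ there. Let $(0,T)$ be the maximal interval on which the solution exists with $a,b>0$.

To prove (4), put $E=\lambda-|L|^2-h'$ and $\sigma=pr_1+qr_2$. Adding the equations (3) and (5) with weights $p,q,1$ gives
$$E=h^2-|L|^2-\sigma-(n-1)\lambda-c-2\lambda f .$$
The formulas for $r_1,r_2$ give $\sigma'=-2(pxr_1+qyr_2)$. Using (3), we find
$$E'=2hh'+2h|L|^2-2\lambda h=-2hE.$$
So $(e^fa^pb^q)^2E$ is constant. It is $O(t^{2p-2})$ as $t\to0$, hence $E=0$. This proves (4), and also
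$$h^2=|L|^2+\sigma+(n-1)\lambda+c+2\lambda f. \tag{7}$$

## 4. Completeness

The functions $x$ and $v$ are positive for small $t>0$. At a first zero, either would have positive derivative by (3) or (5), which is impossible. So $x,v>0$ on $(0,T)$.

Rewrite (3) as
$$\begin{aligned}(aa')'+(h-2x)\,aa'&=\alpha(s)+\lambda a^2,\\ (bb')'+(h-2y)\,bb'&=\beta(s)+\lambda b^2.\end{aligned} \tag{8}$$

**Lemma 2.** *The function $D=bb'-aa'$ is positive on $(0,T)$. In particular, $b'>0$ and $a<b$.*

*Proof.* By (6) and (2), $D(0)=0$ and $D'(0)=\frac{\rho+\lambda}{p+1}-1>0$. It therefore suffices to show that $D'(t_0)>0$ whenever $t_0>0$, $D\ge0$ on $[0,t_0]$ and $D(t_0)=0$.

On $(0,t_0]$ we have $b^2-a^2\ge1$, so $s<1$. We also have $y\ge sx$. Put $N=p-1+qs\ge1$. Then $h-x\ge Nx$ and $\alpha(s)\le N$, so (8) gives
$$aa''\le N(1-a'^2)+\lambda a^2 .$$
Consequently $\varphi=a'^2-1-\frac\lambda2a^2$ satisfies
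$$\varphi'=2x\left(aa''-\tfrac\lambda2a^2\right)\le-2Nx\,\varphi .$$
Thus $\varphi$ decreases wherever it is positive. Since $\varphi(0)=0$, we get $\varphi\le0$, and so $2a'^2\le2+\lambda b^2$.

At $t_0$ we have $b'^2=sa'^2$. Subtracting the equations (8) yields
$$D'(t_0)=\beta(s)-\alpha(s)+(1-s)(\lambda b^2-2a'^2)\ \ge\ \beta(s)-\alpha(s)-2(1-s). \tag{9}$$
The last expression is concave in $s$, and by (2) it is positive at $s=0$ and at $s=1$. Hence $D'(t_0)>0$. ∎

It follows that
$$x,y,v>0,\qquad \frac1{a^2}\le r_1\le\frac{\rho}{a^2},\qquad 0<r_2\le\frac{\rho}{a^2}. \tag{10}$$
Fix $t_1\in(0,T)$. On $[t_1,T)$, equations (3) and (5) give
$$x',\,y'\le\lambda+\rho/a(t_1)^2,\qquad f''\le c+2\lambda f.$$
If $T$ were finite, then $x,y,v,f,\log a,\log b$ would all be bounded on $[t_1,T)$, and the solution would extend. So $T=\infty$. The function $t$ is proper and $1$-Lipschitz on $(M,g)$, so $g$ is complete.

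## 5. Asymptotics

**Lemma 3.** *If $z'+Uz=V$ and $U\ge\delta>0$ for large $t$, then*
$$\liminf V/U\le\liminf z\le\limsup z\le\limsup V/U .$$

*Proof.* If $V/U\le\ell$ for large $t$, then $(z-\ell)e^{\int U}$ is eventually nonincreasing. Hence $\limsup z\le\ell$. Apply the same argument to $-z$. ∎

We first show that, for every $\lambda\ge0$,
$$r_1,\ r_2,\ x,\ y\longrightarrow0. \tag{11}$$
By (7), (10) and (4), there is a constant $C$ with $\sqrt c\le h\le Ct$ for $t\ge1$. Note that
$$z'+hz=V\quad\Longrightarrow\quad (tz)'+(h-1/t)\,tz=tV. \tag{12}$$
If $V$ has a positive lower bound, then Lemma 3 gives $\liminf tz>0$, so $\int^\infty z\,dt=\infty$.

Taking $z=v$ shows that $f\to\infty$. If $a$ were bounded, then $r_1$ would have a positive lower bound, and taking $z=x$ would give $\log a\to\infty$. So $a\to\infty$, and $r_1,r_2\to0$ by (10).

Also $\lambda/h\to0$: this is trivial for $\lambda=0$, and otherwise it follows from $h^2\ge2\lambda f$. Lemma 3 applied to (3) now gives $x,y\to0$. This proves (11).

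### 5.1. The steady case

Let $\lambda=0$. By (7) and (11), $h\to\sqrt c$ and $v\to\sqrt c$. Put $s_-=\liminf s$ and $s_+=\limsup s$. Both lie in $[0,1]$.

Apply Lemma 3 to (8). All limit points of $\sqrt c\,aa'$ lie in $[\alpha(s_-),\alpha(s_+)]$, and all limit points of $\sqrt c\,bb'$ lie in $[\beta(s_+),\beta(s_-)]$. By integration, the same holds for $\sqrt c\,a^2/(2t)$ and $\sqrt c\,b^2/(2t)$, respectively. Taking the quotient gives
$$s_+\le\frac{\alpha(s_+)}{\beta(s_+)},\qquad s_-\ge\frac{\alpha(s_-)}{\beta(s_-)}. \tag{13}$$

The quadratic polynomial $F(s)=\alpha(s)-s\beta(s)$ satisfies $F(0)>0>F(1)$. So there is $s_*\in(0,1)$ such that $F>0$ on $[0,s_*)$ and $F<0$ on $(s_*,1]$. The inequalities (13) say that $F(s_+)\ge0\ge F(s_-)$. Hence
$$s_+\le s_*\le s_- .$$
Therefore $s\to s_*$, and
$$\sqrt c\,aa'\to\alpha_*:=\alpha(s_*),\qquad \sqrt c\,bb'\to\beta_*:=\beta(s_*).$$
Since $\alpha_*/\beta_*=s_*$, the metric $g_*=\alpha_*g_S+\beta_*g_Q$ has $r_1=r_2=1$. This proves the asymptotics in (a).

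### 5.2. The expanding case

Let $\lambda>0$. By (4) and (11), $h'\to\lambda$. Hence $h/t\to\lambda$ and $v/t\to\lambda$. Lemma 3 applied to (12), with $z=x$ and $z=y$, gives
$$tx\to1,\qquad ty\to1 .$$
In particular $a^2\ge t$ for large $t$, so $r_1,r_2=O(1/t)$. By (3) and (4),
$$\left(\log\frac ah+\frac xh\right)'=\frac{r_1+|L|^2}{h}-\frac{xh'}{h^2}=O(t^{-2}).$$
So $a/h$ has a finite positive limit, and therefore $a/t\to a_\infty\in(0,\infty)$. Then $a'=(tx)(a/t)\to a_\infty$. The same computation applies with $b,y,r_2$ in place of $a,x,r_1$. This proves (b).

## 6. Non-collapsing and non-homothety

**Non-collapsing.** Let $\lambda=0$. We must find $\nu>0$ such that every ball $B(o,r)$ on which $|\sec|\le r^{-2}$ has volume at least $\nu r^{n+1}$.

By the Gauss equation, planes tangent to the fibre spheres have curvature $(1-a'^2)/a^2$. By §5.1 this is at least $\delta/t$ for $t\ge t_1$, for some $\delta,t_1>0$. Put $t_o=t(o)$. The ball contains a point with $t=t_o+r/2$, so either $t_o+r/2\le t_1$ or $\delta r^2\le t_o+r/2$. In both cases $r\le C\sqrt{1+t_o}$, with $C$ independent of the ball.

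For large $t_o$, the ball therefore lies in $\{t_o/2<t<2t_o\}$. On this region $g$ is uniformly bi-Lipschitz to $dt^2+t_o\,g_*$, which is the fixed cylinder $\mathbb R\times(P,g_*)$ scaled by $\sqrt{t_o}$. Since $r/\sqrt{t_o}$ is bounded, the volume bound follows. For bounded $t_o$ the radius $r$ is bounded, and the volume bound follows by compactness. This completes (a).

**Non-homothety.** We show that the metric $g$ determines $\lambda$ and $df$. Suppose that also $\operatorname{Ric}+\tilde\lambda g=\operatorname{Hess}\tilde f$. Then $\psi=f-\tilde f$ satisfies $\operatorname{Hess}\psi=(\lambda-\tilde\lambda)g$.

The zero section $Q$ is totally geodesic, being the fixed set of the fibrewise isometry $-1$. So $\Delta_Q(\psi|_Q)=q(\lambda-\tilde\lambda)$. As $Q$ is compact, $\lambda=\tilde\lambda$ and $\psi|_Q$ is constant. Thus $\nabla\psi$ is parallel, and it is normal to $Q$ along $Q$.

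If $\nabla\psi$ were nonzero, it would give a section of $P\to Q$. There is no such section, because $\pi_j(P)=0\ne\pi_j(Q)$, with $j=8$ in the Cayley case and $j=4$ otherwise. So $d\tilde f=df$. Since $f$ is not constant, it follows that $g$ is not Einstein.

Consequently, a homothety between two of our metrics preserves $df$, and hence its zero set $Q$. Both metrics induce $g_Q$ on $Q$, so comparing the volumes of $Q$ shows that the homothety is an isometry. It therefore preserves $\lambda$ and $c=(\Delta f)|_Q$.

This proves (c) and completes the proofs of Theorem 1 and Theorem A. ∎

## 7. Supplement: the bundle $W_1$

This section is not needed for Theorem A. Normalize $g_Q$ for $W_1$ with $k=4$. Then $\rho=3$, $\kappa=1/4$, $\alpha=1+s^2$ and $\beta=3-s$, so the last two inequalities in (2) become equalities.

**Proposition 4.** *Theorem 1 also holds for $W_1$.*

*Proof.* Strictness of those two inequalities was used only in Lemma 2 and for $F(1)<0$ in §5.1.

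Inequality (9) now reads $D'(t_0)\ge s(1-s)>0$. For $\lambda>0$ we still have $D'(0)>0$, so Lemma 2 holds. For $\lambda=0$, continuous dependence on $\lambda$ gives $D\ge0$, and then (9) excludes positive zeros. So Lemma 2 holds for all $\lambda\geq 0$.

Now let $\lambda=0$. Lemma 3 applied to (8) shows that $aa'$ is bounded, so $a'\to0$. Choose $t_1$ with $2a'^2\le1$ on $[t_1,\infty)$. Multiply $g_Q$ by a further factor $\theta\in(1,3/2)$ and divide $b^2$ by $\theta$. Take $\theta$ so close to $1$ that $a<b$ and $D>0$ still hold at $t_1$.

In the new normalization, at a first zero $t_0>t_1$ of $D$ we would have $s<1$, and the equality in (9) would give
$$D'(t_0)\ge\beta(s)-\alpha(s)-(1-s).$$
The right side is concave in $s$. It equals $3/\theta-2>0$ at $s=0$ and $(\theta-1)(2-\theta)/\theta^2>0$ at $s=1$. So there is no such zero, and $s<1$ on $[t_1,\infty)$. Since now $F(1)<0$, the argument of §5.1 applies. ∎
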